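\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fd}{f_{\mathrm{dy}}}

\title{\LARGE Two Facets Suffice:\\ A Reduction of the Cube--Simplex Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai conjectured that a polytope of large enough dimension must have an $\ell$-simplex or a combinatorial $k$-cube among its faces. De Loera, Fang, Guo, Lu and Zheng recently proved this for simple polytopes. We show that the conjecture for arbitrary polytopes is equivalent to a statement that mentions neither cubes nor simplices: every polytope of large dimension has a face of large dimension whose vertices all lie on two of its facets. We also show that an approximate form of the conjecture, which allows an error of $o(d)$ facets in a $d$-dimensional face, implies the exact form.

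As an unconditional application, we prove the conjecture for every section of a product of simplices, in particular of a box, by $\rho$ arbitrary real hyperplanes, once the dimension exceeds a polynomial in $\rho$. No simplicity or rationality is assumed. The full conjecture remains open.
\end{abstract}

\section{Introduction}

Convexity limits how complicated the small faces of a polytope can all be at the same time. A $3$-polytope always has a $2$-face with at most five vertices. Answering a question of Perles and Shephard \cite{PS}, Kalai \cite{Kalai} showed that from dimension five on there is always a triangle or a quadrilateral. He proposed that the same two shapes are unavoidable among faces of every dimension.

\begin{definition}[\cite{Kalai}]
For $\ell,k\ge1$, let $f(\ell,k)$ be the least $d$ such that each polytope of dimension at least $d$ has a face that is an $\ell$-simplex or a combinatorial $k$-cube, and let $f(\ell,k)=\infty$ if there is no such $d$. Let $f_s(\ell,k)$ be the analogous number for simple polytopes.
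\end{definition}

\begin{conjecture}[Cube--simplex conjecture \cite{Kalai}]\label{conj}
All the numbers $f(\ell,k)$ are finite.
\end{conjecture}

Table~\ref{tab} lists the main published cases. For simple polytopes the conjecture is now a theorem.

\begin{theorem}[De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ}]
For $k\ge3$ one has $f_s(2,k)\le 2k^2-1$, and $f_s(\ell,k)\le\frac12k^2\ell\,2^k$ when $\ell\ge3$.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Polytopes} & \textbf{Unavoidable face} & \textbf{Reference}\\
\midrule
All, $d\ge5$ & Triangle or quadrilateral & \cite{Kalai}\\
All, $d\ge15$ & $3$-face with at most $13$ facets & \cite{DFGLZ}, after \cite{MKK}\\
Zonotopes & Cube of dimension $\lfloor (d+1)/2\rfloor$ & \cite{McMullen}\\
Simple, $d$ large & $\ell$-simplex or $k$-cube & \cite{Kalai,DFGLZ}\\
All, $d$ large & $\ell$-simplex or $k$-cube & \textbf{Open}\\
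\bottomrule
\end{tabular}
\caption{Unavoidable faces of $d$-polytopes.}
\label{tab}
\end{table}

The proof in \cite{DFGLZ} uses simplicity twice: in Nikulin's bound on average face numbers \cite{Nikulin}, and in the fact that any set of $j$ edges at a vertex spans a $j$-face. Without simplicity it has been unclear how one could ever recognize a face as an exact cube or simplex. This paper removes that part of the difficulty, by showing that it is enough to find faces with a much cruder property.

\begin{definition}
A polytope of positive dimension is \emph{$2$-covered} if it has two facets whose union contains all its vertices.
\end{definition}

Simplices and cubes are $2$-covered. So is the convex hull of any two polytopes lying in distinct parallel hyperplanes. Thus a $2$-covered polytope can have arbitrarily many vertices, and any polytope is a facet of one. A polygon is $2$-covered exactly when it is a triangle or a quadrilateral.

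\paragraph{Our Contributions:} We do not settle Conjecture~\ref{conj}. We prove two reductions of it and one new case.

\begin{itemize}
\item First, in Section~\ref{sec:A} we show that two facets suffice. A \emph{linear-fractional function} on a polytope is a quotient $x/y$ of affine functions with $y>0$ on the polytope.

\begin{maintheorem}\label{thm:A}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $f(\ell,k)<\infty$ for all $\ell,k$.
\item[(b)] For every $K$, each polytope of sufficiently high dimension has a $2$-covered face of dimension at least $K$.
\item[(c)] For every $\varepsilon>0$, each polytope of sufficiently high dimension has a face $G$ that carries a non-constant linear-fractional function taking at most $\varepsilon\dim G$ values on its vertices.
\end{enumerate}
\end{maintheorem}

The main step is unconditional: Conjecture~\ref{conj} holds for all polytopes in which every face of positive dimension is $2$-covered (Theorem~\ref{thm:dyadic}).

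\item Second, in Section~\ref{sec:B} we show that a sublinear error does no harm. For a $d$-polytope $P$ with $d\ge1$, let $\nu(P)$ be the largest number of pairwise disjoint sets of facets such that the facets in each set have no common point. Define the \emph{defect}
\[
\delta(P):=f_{d-1}(P)-d-\nu(P).
\]
A vertex lies on at least $d$ facets and misses one from each set, so $\delta(P)\ge0$. Simplices and cubes have defect $0$.

\begin{maintheorem}\label{thm:B}
Conjecture~\ref{conj} holds if and only if, for every $\varepsilon>0$, each polytope of sufficiently high dimension has a face $G$ with $\delta(G)+1\le\varepsilon\dim G$.
\end{maintheorem}

\item Third, in Section~\ref{sec:C} we prove the conjecture for linear programs with box constraints and few equations. The data are arbitrary real numbers, and the vertices may be degenerate.

\begin{maintheorem}\label{thm:C}
For all $\ell,k\ge1$ there is a constant $C=C(\ell,k)$ with the following property. Let $P$ be the intersection of a product of simplices with $\rho$ hyperplanes; for example, $P=\{x\in[0,1]^n: Ax=b\}$ with $A\in\R^{\rho\times n}$. If $\dim P\ge C(\rho+1)^{\ell-1}$, then $P$ has an $\ell$-simplex face or a $k$-cube face.
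\end{maintheorem}
\end{itemize}

Statement (b) is of Sylvester--Gallai type. For zonotopes it is a consequence of Hansen's theorem on elementary hyperplanes \cite{Hansen}. Its negation resembles roundness in matroid theory, where a matroid is called round if two hyperplanes never cover it \cite{GGW}. Our proofs use only elementary convexity and double counting. The thresholds they give are computable but very large, and we do not track them.

\medskip
\noindent{\bf Notation:} The empty set (of dimension $-1$) and $P$ itself count as faces of $P$; a face is \emph{proper} if it is not $P$. We write $V(P)$ for the vertex set and $P/v$ for the vertex figure at $v$, realized as a section of $P$ close to $v$. A \emph{pyramid} is a polytope of positive dimension with a facet containing all vertices but one. A \emph{prism} is a polytope combinatorially equivalent to $Q\times[0,1]$, and $Q$ is its base. We use two standard facts \cite{Ziegler}.
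\begin{enumerate}
\item[(P1)] If a vertex $v$ does not minimize an affine function on $P$, then the function decreases along some edge at $v$. Consequently, a polytope with two vertices in an open half-space has an edge in that half-space.
\item[(P2)] If $Y\subseteq F$ are faces of $P$ and $F\ne P$, then $Y$ is a facet of some face $Z\not\subseteq F$. For such a face, $Z\cap F=Y$.
\end{enumerate}

\section{Large faces on one side of a hyperplane}\label{sec:tools}

Bezdek, Bisztriczky and Connelly \cite{BBC} showed that a hyperplane cannot cut through all $j$-faces of a $d$-polytope when $j\le d/2$; see also Khovanskii \cite{Khovanskii} for simple polytopes. We need a version that balances the two sides against each other.

\begin{lemma}\label{lm:sides}
Let $Q$ be an $n$-polytope and $g$ an affine function. There are faces $A,B$ of $Q$, possibly empty, such that $g\le0$ on $A$, $g\ge0$ on $B$, and $\dim A+\dim B\ge n-1$.
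\end{lemma}

\begin{proof}
Consider the affine functions $\mu$ on $\aff Q$ that satisfy
\[
\mu(q)\ge\max\{0,-g(q)\}\qquad\text{for all }q\in V(Q).
\]
They form a nonempty polyhedron in a space of dimension $n+1$. It contains no line, because $V(Q)$ spans $\aff Q$. Let $\mu$ be a vertex of it. The points $q$ for which equality holds then span $\aff Q$.

Both $\mu$ and $\mu+g$ are nonnegative on $Q$. So $B:=Q\cap\{\mu=0\}$ and $A:=Q\cap\{\mu+g=0\}$ are faces, with $g\ge0$ on $B$ and $g\le0$ on $A$. Every $q$ for which equality holds lies in $A\cup B$. Hence $(\dim A+1)+(\dim B+1)\ge n+1$.
\end{proof}

\begin{corollary}\label{cor:vertex}
Let $w$ be a vertex of a $d$-polytope $P$ and let $h$ be affine. There are faces $A,B$ containing $w$ such that $h\le h(w)$ on $A$, $h\ge h(w)$ on $B$, and $\dim A+\dim B\ge d$.
\end{corollary}

\begin{proof}
This is trivial for $d=0$. Otherwise apply Lemma~\ref{lm:sides} to $P/w$ and $h-h(w)$, and take the corresponding faces of $P$. Each dimension goes up by one.
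\end{proof}

The next lemma looks at the lowest vertex above a face. It is modelled on the argument for finding disjoint facets in triangle-free polytopes, the setting of Blind and Blind \cite{BlindBlind}.

\begin{lemma}\label{lm:lowest}
Let $X,X'$ be faces of a $d$-polytope $P$, and suppose that some vertex lies in neither. Then there are a vertex $w\notin X\cup X'$ and faces $A,B$ containing $w$ such that
\begin{enumerate}
\item $A=\{w\}$ or $A$ is a pyramid;
\item $B\cap X=\varnothing$;
\item $\dim A+\dim B\ge d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine functions $x,x'\ge0$ on $P$ that vanish exactly on $X$ and $X'$, respectively. Let $y=x'+\eta$, where $\eta$ is affine, small and positive on $P$. As $\eta\to0$, the ratio $x/y$ tends to infinity at the vertices of $X'\setminus X$, and stays bounded at the vertices outside $X\cup X'$. So for small $\eta$ the minimum of $x/y$ on $V(P)\setminus X$ is attained outside $X'$.

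For distinct $q,q'\in V(P)\setminus X$, the equation $x(q)y(q')=x(q')y(q)$ excludes only a hyperplane of choices of $\eta$. We may therefore assume that the minimum, say $c>0$, is attained at a single vertex $w$.

The function $h=x-cy$ is negative on $X$, zero at $w$, and positive at every other vertex. Take $A$ and $B$ from Corollary~\ref{cor:vertex}. Then $B$ misses $X$, and all vertices of $A$ other than $w$ lie in the face $A\cap X$.
\end{proof}

\begin{corollary}\label{cor:avoid}
Suppose that every pyramid face of $P$ has dimension at most $t$. If $X,X'$ are faces and some vertex lies in neither, then some nonempty face of dimension at least $\dim P-2t$ is disjoint from both.
\end{corollary}

\begin{proof}
Lemma~\ref{lm:lowest} gives a face $B$ of codimension at most $t$ that misses $X$ and is not contained in $X'$. Apply the lemma again inside $B$, to the faces $X'\cap B$ and $\varnothing$.
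\end{proof}

\begin{definition}
A polytope $P$ is a \emph{Cayley polytope} if it has two disjoint proper faces $F,F'$ whose union contains all its vertices. A face of $P$ is \emph{crossing} if it meets both $F$ and $F'$.
\end{definition}

Cayley polytopes are $2$-covered, and pyramids and prisms are Cayley. Let $x,x'\ge0$ be affine functions vanishing exactly on $F,F'$. Then $x+x'>0$ on $P$, and the linear-fractional function $h=x/(x+x')$ equals $0$ on $F$ and $1$ on $F'$. A projective transformation makes $h$ affine without changing the face lattice, and we always assume that this has been done. The \emph{midsection} of $P$ is
\[
M:=P\cap\{h=\tfrac12\}.
\]
The map $Z\mapsto Z\cap M$ is an inclusion-preserving bijection from the crossing faces of $P$ to the nonempty faces of $M$, and it lowers dimension by one. This is the familiar Cayley trick \cite{HRS}. By (P1), each vertex of a crossing face lies on a crossing edge of that face.

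\begin{lemma}\label{lm:cover}
A $2$-covered $d$-polytope has a Cayley face of dimension at least $d/2$.
\end{lemma}

\begin{proof}
Let the facets $F,F'$ contain all vertices, and put $X=F\cap F'$. If $X=\varnothing$ we are done. Otherwise apply Lemma~\ref{lm:lowest} to $X$ and $\varnothing$. If $\dim A\ge d/2$, then $A$ is a pyramid and we are done again.

If not, then $\dim B>d/2$. Enlarge $B$ to a face $Y$ that is maximal among the faces missing $X$. Suppose $Y\subseteq F$. Then (P2) gives a larger face $Z$ with $Z\cap F=Y$, so $Z\cap X=Y\cap X=\varnothing$, a contradiction. In the same way $Y\not\subseteq F'$. Hence $Y\cap F$ and $Y\cap F'$ are disjoint proper faces of $Y$ that contain all its vertices.
\end{proof}

\begin{lemma}\label{lm:levels}
If a non-constant affine function $h$ takes at most $r$ values on the vertices of a $d$-polytope $P$, then $P$ has a Cayley face of dimension at least $d/(2r)$.
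\end{lemma}

\begin{proof}
We show by induction on $j$ that if $h$ takes at most $2^j+1$ values, then there is a Cayley face of dimension at least $d/2^j$. This suffices, since $r\le 2^j+1$ for some $j$ with $2^j\le2r$. For $j=0$ the polytope $P$ is itself Cayley.

Let $j\ge1$. Choose a vertex $w$ such that at most $2^{j-1}$ of the values are smaller than $h(w)$ and at most $2^{j-1}$ are larger. By Corollary~\ref{cor:vertex}, some face $G\ni w$ of dimension at least $d/2$ lies weakly on one side of the hyperplane $\{h=h(w)\}$.

If $h$ is constant on $G$, enlarge $G$ to a maximal face on which $h$ is constant. This face is not $P$, and we replace $G$ by a face that has it as a facet. The new $G$ again lies weakly on one side of the hyperplane, and $h$ is not constant on it.

In both cases $h$ takes at least $2$ and at most $2^{j-1}+1$ values on $V(G)$. Apply the induction hypothesis to $G$.
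\end{proof}

\section{Faces covered by two facets: Proof of Theorem A}\label{sec:A}

A Cayley polytope is a prism as soon as it has no crossing triangle. The crossing triangles at a vertex correspond to the edges inside an open half-space of the vertex figure. We show that if such a half-space contains no large face, then a random flag rarely uses one of its edges. So in the absence of large pyramids, a random crossing face is a prism.

This argument needs a bound on the size of the small faces. In the last subsection we obtain that bound from statement (b) itself, by applying (b) to midsections.

\subsection{Random flags and half-spaces}

A \emph{flag} of a $d$-polytope $Q$ is a chain of faces $F_0\subset F_1\subset\dots\subset F_d=Q$ with $\dim F_j=j$. Probabilities refer to a uniformly random flag. Given $F_j$, the lower part of the flag is a uniform flag of $F_j$. Given $F_0=v$, the upper part is a uniform flag of $Q/v$.

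For $0\le j<d$, let $r_j$ be the involution on flags that replaces $F_j$ by the other $j$-face between $F_{j-1}$ and $F_{j+1}$. Here $F_{-1}=\varnothing$.

\begin{lemma}\label{lm:weight}
Every vertex $v$ of a $d$-polytope satisfies $\Pr[F_0=v]\le1/(d+1)$.
\end{lemma}

\begin{proof}
Let $\Phi=(F_0,\dots,F_d)$ be a flag with $F_0=v$. We claim that, for $0\le j\le d$,
\[
r_{j-1}\cdots r_1r_0\Phi=(G_0,\dots,G_{j-1},F_j,\dots,F_d)\qquad\text{with }v\notin G_{j-1},
\]
where $G_{-1}=\varnothing$. This is clear for $j=0$. The next involution $r_j$ replaces $F_j$ by a face $G_j$ with $G_j\cap F_j=G_{j-1}$, so $v\notin G_j$, and the claim follows by induction.

Thus the smallest face of $r_{j-1}\cdots r_0\Phi$ that contains $v$ has dimension $j$. We obtain $d+1$ injective maps on the set of flags starting at $v$, and their images are pairwise disjoint.
\end{proof}

\begin{definition}
Let $\mathbf b=(b_1,b_2,\dots)$ be a sequence of positive integers. A polytope is \emph{$\mathbf b$-bounded} if, for each $j\ge1$, each of its $j$-faces has at most $b_j$ flags.
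\end{definition}

Vertex figures of a $\mathbf b$-bounded polytope are $(b_2,b_3,\dots)$-bounded. Given an affine function $g$, call a face \emph{negative} if $g<0$ on it.

\begin{proposition}\label{prop:half}
For every $t\ge0$, every $\mathbf b$ and every $\varepsilon>0$, there is $d_0$ with the following property. If $Q$ is $\mathbf b$-bounded, $\dim Q\ge d_0$, and $g$ is an affine function for which $Q$ has no negative $t$-face, then
\begin{enumerate}
\item[(i)] $\Pr[F_1\text{ is negative}]\le\varepsilon\Pr[F_0\text{ is negative}]$;
\item[(ii)] $\Pr[F_0\text{ is negative}]\le\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add a small positive constant to $g$ and then perturb it slightly. In this way we may assume that $g$ takes distinct values on the vertices, without changing which faces are negative. We use induction on $t$, for all $\mathbf b$ and $\varepsilon$ at once. For $t=0$ there are no negative vertices. Let $t\ge1$.

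To prove (i), let $v$ be a negative vertex, and consider the function $g-g(v)$ on $Q/v$. A negative $(t-1)$-face of $Q/v$ would give a $t$-face of $Q$ on which $g\le g(v)<0$. So there is none, and we may apply (ii) for $t-1$ to $Q/v$. If $\dim Q$ is large, it gives
\[
\Pr[\,g\text{ decreases from $v$ along }F_1\mid F_0=v\,]\le\varepsilon/2 .
\]
The involution $r_0$ shows that $F_0$ is the higher endpoint of $F_1$ in exactly half of the flags for which $F_1$ is negative. Summing over the negative vertices $v$ gives (i).

To prove (ii), fix $K\ge1$ with $K+1\ge2/\varepsilon$. By (i), we may take $\dim Q\ge K$ so large that $\Pr[F_1\text{ is negative}]\le\varepsilon/(2b_K)$. If $F_K$ contains a negative edge, then $F_1$ is that edge with conditional probability at least $1/b_K$. Hence
\[
\Pr[F_K\text{ contains a negative edge}]\le b_K\Pr[F_1\text{ is negative}]\le\varepsilon/2 .
\]
If $F_K$ contains no negative edge, then by (P1) it has at most one negative vertex. By Lemma~\ref{lm:weight}, that vertex is $F_0$ with conditional probability at most $1/(K+1)\le\varepsilon/2$. Adding the two bounds gives (ii).
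\end{proof}

\subsection{Pyramids and prisms}

\begin{lemma}\label{lm:prism}
A Cayley polytope with no crossing triangle is a prism.
\end{lemma}

\begin{proof}
Let $G$ be the polytope, with faces $F=G\cap\{h=0\}$ and $F'=G\cap\{h=1\}$. Suppose that a vertex $w\in F'$ lies on two crossing edges. Then $G/w$ has two vertices in $\{h<1\}$, and by (P1) it has an edge there. This edge corresponds to a $2$-face that meets $F'$ only in $w$, which is a crossing triangle. The same argument applies to the vertices of $F$.

So every vertex lies on exactly one crossing edge, and these edges define a bijection $u\mapsto u'$ from $V(F)$ to $V(F')$. Each vertex of a crossing face $Z$ lies on a crossing edge of $Z$. Therefore
\[
V(Z)=S\cup S',\qquad\text{where } S=V(Z\cap F)\text{ and }S'=\{u':u\in S\}.
\]
By (P2), every nonempty face of $F$ equals $Z\cap F$ for some crossing face $Z$, and likewise for $F'$. Hence the vertex sets of the nonempty faces of $G$ are exactly the sets $S$, $S'$ and $S\cup S'$, where $S$ runs over the vertex sets of the nonempty faces of $F$. This is the face lattice of $F\times[0,1]$.
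\end{proof}

\begin{proposition}\label{prop:cayley}
For every $K\ge2$ and every $\mathbf b$, there is $d_1=d_1(K,\mathbf b)$ such that each $\mathbf b$-bounded Cayley polytope of dimension at least $d_1$ has a $K$-face that is a pyramid or a prism.
\end{proposition}

\begin{proof}
Let $P$ be such a polytope, with $F$, $F'$ and $h$ as above, and assume that no $K$-face is a pyramid. Put $\varepsilon=1/(4b_K)$. Let $\Omega$ be the set of flags of $P$ in which the edge $F_1$ is crossing. The \emph{apex} of a crossing triangle is the vertex at which its two crossing edges meet.

Let $w\in V(F')$, and consider the function $h-1$ on $P/w$. The negative vertices of $P/w$ correspond to the crossing edges at $w$. Its negative edges correspond to the crossing triangles with apex $w$. A negative $(K-1)$-face would correspond to a $K$-face of $P$ that meets $F'$ only in $w$, and this would be a pyramid. So Proposition~\ref{prop:half}(i) applies to $P/w$ when $d_1$ is large. It shows that among the flags in $\Omega$ with $F_0=w$, the fraction in which $F_2$ is a triangle with apex $w$ is at most $\varepsilon$. The same holds for $w\in V(F)$, with the function $-h$.

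Every crossing edge of a crossing triangle contains the apex, and $r_0$ preserves $\Omega$ and $F_2$. Hence
\[
\Pr[F_2\text{ is a triangle}\mid\Omega]\le2\varepsilon .
\]
Given $\Omega$ and $F_K$, the lower part of the flag is uniform among at most $b_K$ possibilities. If $F_K$ contains a crossing triangle, then at least one of these possibilities has that triangle as $F_2$. Therefore
\[
\Pr[F_K\text{ contains a crossing triangle}\mid\Omega]\le2\varepsilon b_K=\tfrac12 .
\]
So some crossing $K$-face contains no crossing triangle. It is a prism by Lemma~\ref{lm:prism}.
\end{proof}

\subsection{Dyadic polytopes}

\begin{definition}
A polytope is \emph{dyadic} if all its faces of positive dimension, including the polytope itself, are $2$-covered.
\end{definition}

This is a condition on the face lattice alone, and it passes to faces. To check that a face is $2$-covered, it is enough to find two proper faces of it that contain all its vertices.

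\begin{theorem}\label{thm:dyadic}
For all $\ell,k\ge1$ there is an integer $\fd(\ell,k)$ such that every dyadic polytope of dimension at least $\fd(\ell,k)$ has an $\ell$-simplex face or a $k$-cube face.
\end{theorem}

\begin{proof}
By induction on $j$, a dyadic $j$-polytope has at most $2^j$ vertices. It therefore has at most $b_j:=2^{j2^j}$ flags. So all dyadic polytopes are $\mathbf b$-bounded for this one sequence $\mathbf b$.

We use induction on $\ell+k$. An edge is both a $1$-simplex and a $1$-cube, so we can take $\fd(1,k)=\fd(\ell,1)=1$. For $\ell,k\ge2$ put
\[
K:=1+\max\{\fd(\ell-1,k),\,\fd(\ell,k-1)\},\qquad \fd(\ell,k):=2d_1(K,\mathbf b).
\]
Let $P$ be dyadic with $\dim P\ge\fd(\ell,k)$. By Lemma~\ref{lm:cover} and Proposition~\ref{prop:cayley}, $P$ has a $K$-face $G$ that is a pyramid or a prism. The base of $G$ is a dyadic $(K-1)$-polytope.

If $G$ is a pyramid, its base has a $k$-cube face or an $(\ell-1)$-simplex face. In the second case the apex extends the simplex to an $\ell$-simplex face of $G$. If $G$ is a prism, its base has an $\ell$-simplex face or a $(k-1)$-cube face. In the second case the prism over the cube is a $k$-cube face of $G$.
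\end{proof}

\subsection{Passing to midsections}

\begin{lemma}\label{lm:lift}
If the midsection $M$ of a Cayley polytope $G$ is dyadic, then $G$ is dyadic.
\end{lemma}

\begin{proof}
Crossing faces are Cayley, hence $2$-covered. Let $Y$ be a face of positive dimension that is not crossing, say $Y\subseteq F$. By (P2), $Y$ is a facet of a crossing face $Z$.

The face $Z\cap M$ of $M$ has dimension $\dim Y\ge1$, so two of its facets contain all its vertices. These facets have the form $Z_1\cap M$ and $Z_2\cap M$, where $Z_1,Z_2$ are crossing facets of $Z$. Thus every crossing edge of $Z$ lies in $Z_1$ or in $Z_2$.

Each vertex of $Y$ lies on such an edge, so $V(Y)\subseteq Z_1\cup Z_2$. Since $Y$ is not crossing, it is a facet of $Z$ different from $Z_1$ and $Z_2$. Hence $Y\cap Z_1$ and $Y\cap Z_2$ are proper faces of $Y$, and $Y$ is $2$-covered.
\end{proof}

We can now assemble the first main theorem.

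\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a)$\Rightarrow$(c). Take a simplex or cube face of dimension at least $2/\varepsilon$. It is a Cayley polytope, so it carries a linear-fractional function with exactly two values on its vertices.

(c)$\Rightarrow$(b). Use (c) with $\varepsilon=1/(2K)$, and make the function affine by a projective transformation of $G$. By Lemma~\ref{lm:levels}, $G$ has a Cayley face of dimension at least $1/(2\varepsilon)=K$. This face is $2$-covered.

(b)$\Rightarrow$(a). By Theorem~\ref{thm:dyadic}, it is enough to show that for every $j$, each polytope of sufficiently high dimension has a dyadic $j$-face. This is trivial for $j=0$. Suppose that each polytope of dimension at least $D$ has a dyadic $j$-face.

By (b) and Lemma~\ref{lm:cover}, a polytope $P$ of sufficiently high dimension has a Cayley face $G$ with $\dim G\ge D+1$. The midsection $M$ of $G$ is a polytope of dimension at least $D$, so it has a dyadic $j$-face. That face is the midsection $Z\cap M$ of a crossing $(j+1)$-face $Z$ of $G$. By Lemma~\ref{lm:lift}, $Z$ is dyadic.
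\end{proof}

\begin{remark}
In the last step, statement (b) is applied to sections of $P$ as well as to its faces. So the proof does not say that a single polytope with a large $2$-covered face contains a large cube or simplex.
\end{remark}

\section{From approximate to exact: Proof of Theorem B}\label{sec:B}

The defect limits the number of facets that a vertex can miss. If there are no large pyramids, Corollary~\ref{cor:avoid} lets us use up this allowance one unit at a time, at a bounded cost in dimension. When no further step is possible, the remaining face is dyadic. We first put the defect in a form that is inherited by faces.

\begin{definition}
Let $\delta\ge0$ be an integer. A \emph{$\delta$-system} for a polytope $P$ is a finite list of faces of $P$, called its \emph{members}, divided into groups $\mathcal B_1,\dots,\mathcal B_\nu$ so that
\begin{enumerate}
\item[(S1)] every facet of $P$ is a member;
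\item[(S2)] the members of each group have no common point;
\item[(S3)] every vertex of $P$ lies outside at most $\nu+\delta$ members.
\end{enumerate}
The list may contain repetitions, the empty face, and $P$.
\end{definition}

\begin{lemma}\label{lm:system}
Let $P$ be a polytope of positive dimension.
\begin{enumerate}
\item $P$ has a $\delta(P)$-system.
\item If $P$ has a $\delta$-system, then so does each nonempty face of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim P$. Take $\nu(P)\ge1$ disjoint sets of facets as in the definition of $\nu(P)$, and add all remaining facets to the first set. A vertex lies outside at most $f_{d-1}(P)-d=\nu(P)+\delta(P)$ facets. This proves the first part.

For the second part, intersect every member with the face $G$. Conditions (S2) and (S3) persist. Condition (S1) persists because every facet of $G$ is the intersection of $G$ with a facet of $P$.
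\end{proof}

\begin{proposition}\label{prop:clean}
Suppose that $P$ has a $\delta$-system and that every pyramid face of $P$ has dimension at most $t$. Then $P$ has a dyadic face of dimension at least $\dim P-2t\delta$.
\end{proposition}

\begin{proof}
For a nonempty face $G$, let $u_j(G)$ be the number of members of $\mathcal B_j$ that are disjoint from $G$, and put
\[
U(G):=\sum_{j=1}^{\nu}\max\{0,\,u_j(G)-1\}.
\]
By (S2), a vertex of $G$ lies outside at least $\max\{1,u_j(G)\}$ members of $\mathcal B_j$. So (S3) gives $0\le U(G)\le\delta$.

Call two members $X,X'$ of the same group \emph{active on $G$} if at least one of them meets $G$ and some vertex of $G$ lies in neither. Suppose that $\mathcal B_j$ contains an active pair. By Corollary~\ref{cor:avoid}, $G$ has a nonempty face $G'$ of codimension at most $2t$ that is disjoint from both members. Then
\[
u_j(G')\ge\max\{2,\,u_j(G)+1\},
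\]
and no other $u_i$ decreases. Hence $U(G')\ge U(G)+1$. Starting from $P$, after at most $\delta$ such steps we reach a face $G$ on which no pair is active, and $\dim G\ge\dim P-2t\delta$.

We claim that $G$ is dyadic. Let $Y$ be a face of $G$ of positive dimension. By (S1) there is a member $X$ such that $Y\cap X$ is a facet of $Y$. Pick a vertex of $Y\cap X$. By (S2) it lies outside another member $X'$ of the same group, so $Y\cap X'$ is a proper face of $Y$. Since $X$ meets $G$ and the pair $X,X'$ is not active, every vertex of $G$ lies in $X\cup X'$. Thus $Y$ is $2$-covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If Conjecture~\ref{conj} holds, take $G$ to be a simplex or cube face of dimension at least $1/\varepsilon$. Then $\delta(G)=0$.

For the converse, fix $k$ and use induction on $\ell$, starting from $f(1,k)=1$. Let $\ell\ge2$ and suppose that $t:=f(\ell-1,k)$ is finite. Let $P$ have no $\ell$-simplex face and no $k$-cube face. The base of a pyramid face of $P$ has no $(\ell-1)$-simplex face and no $k$-cube face, so its dimension is less than $t$. Thus all pyramid faces of $P$ have dimension at most $t$.

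Put $\varepsilon=1/(2t+\fd(\ell,k))$. If $\dim P$ is large enough, then by hypothesis $P$ has a face $G$ with
\[
\dim G\ \ge\ (\delta(G)+1)\bigl(2t+\fd(\ell,k)\bigr)\ \ge\ 2t\,\delta(G)+\fd(\ell,k).
\]
By Lemma~\ref{lm:system} and Proposition~\ref{prop:clean}, $G$ has a dyadic face of dimension at least $\fd(\ell,k)$. This contradicts Theorem~\ref{thm:dyadic}. Hence $\dim P$ is bounded, and $f(\ell,k)<\infty$.
\end{proof}

\section{Sections of products of simplices: Proof of Theorem C}\label{sec:C}

For fixed $\delta$, the polytopes that have a $\delta$-system form a class closed under taking faces. The induction in the last proof can therefore be run inside this class, with no hypothesis.

\begin{theorem}\label{thm:system}
For all $\ell,k\ge1$ there is an integer $C(\ell,k)$ such that every polytope with a $\delta$-system and of dimension at least $C(\ell,k)(\delta+1)^{\ell-1}$ has an $\ell$-simplex face or a $k$-cube face.
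\end{theorem}

\begin{proof}
Put $C(1,k)=1$ and $C(\ell,k)=2C(\ell-1,k)+\fd(\ell,k)$ for $\ell\ge2$. The case $\ell=1$ is trivial. Let $\ell\ge2$, and let $P$ have a $\delta$-system but no $\ell$-simplex face and no $k$-cube face.

The base of a pyramid face of $P$ has a $\delta$-system by Lemma~\ref{lm:system}. It has no $(\ell-1)$-simplex face and no $k$-cube face. So by induction all pyramid faces of $P$ have dimension at most
\[
t:=C(\ell-1,k)(\delta+1)^{\ell-2}.
\]
Proposition~\ref{prop:clean} and Theorem~\ref{thm:dyadic} now give
\[
\dim P<2t\delta+\fd(\ell,k)\le C(\ell,k)(\delta+1)^{\ell-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
After an affine change of coordinates,
\[
P=\Bigl\{x\in\R^N_{\ge0}:\ \sum_{i\in I_j}x_i=1\ \ (1\le j\le\nu),\ \ Ax=b\Bigr\},
\]
where $I_1,\dots,I_\nu$ partition $\{1,\dots,N\}$ and $A$ has $\rho$ rows. Let $\mathcal B_j$ consist of the faces $P\cap\{x_i=0\}$ with $i\in I_j$. Conditions (S1) and (S2) are immediate.

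A vertex of $P$ is a basic feasible solution of a system of $\nu+\rho$ equations, so it has at most $\nu+\rho$ nonzero coordinates. This is (S3) with $\delta=\rho$. Theorem~\ref{thm:system} completes the proof.
\end{proof}

\begin{remark}
Every polytope is affinely equivalent to a section of a simplex. So Conjecture~\ref{conj} says exactly that the dependence on $\rho$ in Theorem~\ref{thm:C} can be removed. For a weaker conclusion the dependence is linear. By Proposition~\ref{prop:clean} and Theorem~\ref{thm:dyadic}, if $\dim P\ge2t\rho+\fd(\ell,k)$, then $P$ has an $\ell$-simplex face, a $k$-cube face, or a pyramid face of dimension greater than $t$.
\end{remark}

By Theorem~\ref{thm:A}, all that remains of Kalai's conjecture is the following question. For $K=2$ the answer is yes, by his theorem on triangles and quadrilaterals.

\begin{question}
Fix $K$. Does every polytope of sufficiently high dimension have a face of dimension at least $K$ whose vertices all lie on two of its facets?
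\end{question}

\end{document}
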